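\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\CW}{\mathcal W}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\pair}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The ranks needed in the local converse theorem]{The ranks needed in the local converse theorem for $\GL_l$}
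\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F70, 11S37, 22E50}
\keywords{Local converse theorem, gamma factors, supercuspidal representations}

\begin{document}
\begin{abstract}
Jacquet's local converse theorem determines a supercuspidal representation of $\GL_l(F)$ from its gamma factors against supercuspidal representations of $\GL_r(F)$, $1\le r\le l/2$. In odd residual characteristic we find exactly which of these ranks are needed: the ranks $l/4\le r\le l/2$ suffice, and none of them can be omitted. The second assertion holds over every non-archimedean local field. In residual characteristic $2$ we prove the first for a longer interval.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field whose residue field has $q$ elements and characteristic $p$. Let $\psi$ be a nontrivial additive character of $F$, and let $l\ge2$. Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS} attach a factor $\gamma(s,\pi\times\tau,\psi)$ to generic representations $\pi$ of $\GL_l(F)$ and $\tau$ of $\GL_r(F)$. We call $r$ the \emph{rank} of the twist. The local converse problem asks for which $\tau$ one must know
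\begin{equation}\label{eq:gamma}
\gamma(s,\pi_1\times\tau,\psi)=\gamma(s,\pi_2\times\tau,\psi)
\end{equation}
in order to conclude that $\pi_1\cong\pi_2$. By multiplicativity, all these equalities are products of those with $\tau$ supercuspidal. (Supercuspidal representations are always irreducible in this paper.)

Henniart \cite{He93} used the ranks up to $l-1$, and Chen \cite{Chen} those up to $l-2$. Jacquet conjectured that the ranks up to $[l/2]$ suffice. The conjecture was reduced to the following statement in \cite{JNS}, and proved by Chai \cite{Chai} and by Jacquet and Liu \cite{JL}. Yan and Zhang \cite[Theorem 4.1]{YZ} gave another proof, in characteristic different from $2$, using integrals for products of Rankin--Selberg $L$-functions.

\begin{theorem}[Jacquet's local converse theorem]\label{thm:J}
Let $\pi_1,\pi_2$ be supercuspidal representations of $\GL_l(F)$ with equal central characters. If \eqref{eq:gamma} holds for every supercuspidal $\tau$ of rank at most $[l/2]$, then $\pi_1\cong\pi_2$.
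\end{theorem}

The goal of this article is to find the smallest set of ranks for which this remains true. Call a set $R$ of positive integers \emph{sufficient} if two supercuspidal representations of $\GL_l(F)$ are isomorphic whenever they satisfy \eqref{eq:gamma} for all supercuspidal $\tau$ with rank in $R$. No assumption is made here on the central characters.

\begin{theorem}\label{thm:main}
Suppose that $p$ is odd. A subset $R$ of $\{1,\dots,[l/2]\}$ is sufficient if and only if it contains every integer $r$ with $l/4\le r\le l/2$.
\end{theorem}

Thus about half of the ranks in Theorem \ref{thm:J} can be dropped. For example, rank $2$ alone suffices for $\GL_5$, and the ranks $3,4$ suffice for $\GL_9$. The field $F$ may have positive characteristic, and $p$ may divide $l$. The ``only if'' part follows from a more precise result, valid for all $p$.

\begin{theorem}\label{thm:nec}
Let $F$ be arbitrary and let $1\le m\le l/2$. There are non-isomorphic supercuspidal representations $\pi_1,\pi_2$ of $\GL_l(F)$, with equal central characters, which satisfy \eqref{eq:gamma} for every supercuspidal $\tau$ of rank $r<l$ such that $m\nmid r$ and $r\ne l-m$. If $m=l/4$, they can be chosen to satisfy \eqref{eq:gamma} for $r=l/2$ as well.
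\end{theorem}

We expect Theorem \ref{thm:main} to hold for $p=2$, but we have not proved this. In that case we obtain the following.

\begin{theorem}\label{thm:two}
Suppose that $p=2$. If $q\ge4$, the set of integers in $(l/6,l/2]$ is sufficient. If $q=2$, the set of integers in $(l/18,l/2]$ is sufficient.
\end{theorem}

\begin{remark}
It matters that the $\pi_j$ are supercuspidal. Let $\rho$ be a unitary supercuspidal representation of rank $m\le l/2$, and let $\rho'$ be tempered of rank $l-2m$. The generic representations $\rho|\cdot|^{it}\times\rho|\cdot|^{-it}\times\rho'$, $t\in\mathbb R$, all have the same gamma factor against any supercuspidal representation of rank different from $m$.
\end{remark}

Here is how these results relate to earlier work. For $m=[l/2]$, pairs that no twist of smaller rank distinguishes were constructed in \cite{ALST} for prime $l$, and by Adrian \cite{Ad} for $p$-adic fields with $p>l$. Our examples borrow their device of changing a character of a totally ramified extension $E$ on $U^1_E/U^2_E$. We compute with the explicit Whittaker functions of \cite{PS} and a variant of Howe vectors, which allows wildly ramified twists. Smaller twisting sets were known for special families of representations; see \cite{NZ,LS,AHL}. The use of Stickelberger's theorem and of $\ell$-adic sheaves in depth zero goes back to Nien and Zhang and to Yun's appendix \cite{NZ}, and character sum estimates are used in positive depth in \cite{AHL}.

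Our proof of sufficiency recovers the missing gamma factors and then applies Theorem \ref{thm:J}, so it is not a new proof of that theorem. We work with Langlands parameters. Suppose first that a twist $\tau$ has no constituent on wild inertia in common with $\pi_1^\vee$. Enlarging its tame part raises the ratio of the two sides of \eqref{eq:gamma} to a power. This shows that the ratio is $1$, except for a possible sign when the rank lies strictly between $l/6$ and $l/4$. We remove the sign by descending through the ramification filtration, modulo roots of unity of $p$-power order; this is where $p$ must be odd. If $\tau$ does have such a constituent, the problem reduces to one about Gauss sums.

The paper is organized as follows. In \S\ref{sec:prep} we collect what we need about local constants and ramification groups. The depth zero case is treated in \S\ref{sec:zero}. In \S\ref{sec:proof} we prove the ``if'' part of Theorem \ref{thm:main} together with Theorem \ref{thm:two}. Theorem \ref{thm:nec} is proved in \S\ref{sec:nec}.

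\section{Local constants and ramification}\label{sec:prep}

\subsection{Some general notation}
Let $v$ be the valuation on a separable closure $\ov F$ with $v(F^\times)=\mathbb Z$, and let $\ov k$ be its residue field. For a finite extension $K/F$, let $\CW_K$ be the Weil group and $k_K$ the residue field. Let $\CR^y\supset\CR^{y+}$ be the ramification subgroups of $\CW_F$ in the upper numbering, so that $\CP=\CR^{0+}$ is the wild inertia group. Representations of these groups are smooth, semisimple and finite dimensional. Two representations \emph{meet} on a subgroup if their restrictions have a common constituent. The local Langlands correspondence \cite{LRS,HT,He00} matches supercuspidal representations with irreducible representations of $\CW_F$ and preserves gamma factors of pairs.

For a virtual representation $V$ of $\CW_K$, put $\ve(V)=\ve(\frac12,V,\psi_K)$, where $\psi_K=\psi\circ\mathrm{Tr}_{K/F}$. If $\dim V=0$, then
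$$\ve(\Ind_{K/F}V)=\ve(V),\qquad \det\Ind_{K/F}V=(\det V)|_{F^\times}.$$
Except in Theorem \ref{thm:DH} and Lemma \ref{lem:central}, $\psi$ has level one: it is trivial on the maximal ideal but not on the ring of integers. We write $A\equiv B$ if $A/B$ lies in the group $\mu_{p^\infty}$ of roots of unity of $p$-power order.

Put $\Xi=\ov F^\times/\{u: v(u-1)>0\}$. Both $\Xi$ and $\mathbb C^\times/\mu_{p^\infty}$ are uniquely $p$-divisible. If $K/F$ is tame, the group $\Xi_K$ of $\CW_K$-invariants in $\Xi$ is $(K^\times/U_K^1)\otimes\mathbb Z[1/p]$. So a character of $K^\times$ defines a homomorphism $\Xi_K\to\mathbb C^\times/\mu_{p^\infty}$. For $y\in\mathbb Q$, let
$$L_y=\{c\in\ov F:v(c)\ge -y\}/\{c\in\ov F:v(c)>-y\}.$$
This is a line over $\ov k$, and $L_y-\{0\}\subset\Xi$.

\subsection{Results of Deligne and Henniart}
\begin{theorem}[{\cite[Th\'eor\`eme 4.6]{DH}}]\label{thm:DH}
Let $V$ be a representation of $\CW_K$ whose smallest slope $y$ is positive. There is $\gamma_V\in K^\times$ such that $\ve(\mu\otimes V)=\det\mu(\gamma_V)$ for every virtual representation $\mu$ of dimension $0$ with all slopes less than $y/2$. If $V$ is a character $\xi$, and $\xi(1+x)=\psi_K(cx)$ for $v_K(x)>y/2$, one can take $\gamma_V=c^{-1}$.
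\end{theorem}

The next statement is Henniart's formula modulo roots of unity \cite{He84}, in the language of refined Swan conductors; see \cite{DH} and \cite{Ya}.

\begin{theorem}\label{thm:H}
For rational $y>0$ there is a $\CW_F$-equivariant group isomorphism $\chi\mapsto c_\chi$, from the characters of $\CR^y/\CR^{y+}$ to $L_y$, with the following property. Let $K/F$ be tame. Let $V_1,V_2$ be representations of $\CW_K$ of equal dimension on which $\CR^y$ acts by the same $\chi\ne1$. Then $\ve(V_1-V_2)\equiv\det(V_1-V_2)(c_\chi)^{-1}$.
\end{theorem}

The group $\CR^y/\CR^{y+}$ is central in $\CP/\CR^{y+}$. Hence a representation $V$ of $\CP$ with $V^\CP=0$ is the sum of its eigenspaces $V_\chi$, where $\chi$ runs over the nontrivial characters of all the $\CR^y/\CR^{y+}$. Put
$$c(V)=\prod_\chi c_\chi^{\dim V_\chi}\in\Xi .$$
If $V$ is a representation of $\CW_K$ with $K/F$ tame, then $V=\bigoplus\Ind_{K_\chi/K}V_\chi$. Here $\chi$ runs over representatives of the $\CW_K$-orbits, and $\CW_{K_\chi}$ is the stabilizer of $\chi$. So two such representations with $\dim V_{1,\chi}=\dim V_{2,\chi}$ for all $\chi$ satisfy
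\begin{equation}\label{eq:H}
\ve(V_1-V_2)\equiv\prod_{\chi \bmod \CW_K}\det(V_{1,\chi}-V_{2,\chi})(c_\chi)^{-1}.
\end{equation}
Applying this to $\eta\otimes V$ and $V$, for all tame characters $\eta$, shows that $\gamma_V=c(V)^{-1}$ in $\Xi$. We therefore have the exact formula
\begin{equation}\label{eq:tame}
\ve(\mu\otimes V)=\det\mu(c(V))^{-1}\qquad(\mu\text{ tame},\ \dim\mu=0,\ V^\CP=0).
\end{equation}

\subsection{Representations with a given wild part}\label{sub:wild}
Let $\Lambda$ be an irreducible representation of $\CP$, with stabilizer $\CW_K$ in $\CW_F$. Then $\Lambda$ extends to $\CW_K$; we fix an extension and denote it by $\Lambda$ too. The map
$$\kappa\longmapsto\Ind_{K/F}(\Lambda\otimes\kappa)$$
is a bijection from the irreducible tame representations of $\CW_K$ to the irreducible representations of $\CW_F$ containing $\Lambda$ \cite[\S\S1.3--1.4]{BH14}.

The dimension $n$ and the determinant of $\kappa$ can be prescribed freely. Indeed, let $Q=|k_K|$ and let $\eta$ generate the character group of $\mathbb F_{Q^n}^\times$. The characters $\eta^j$, $1\le j\le Q-1$, are \emph{regular}, meaning that each has $n$ distinct conjugates over $\mathbb F_Q$, and their restrictions exhaust the characters of $\mathbb F_Q^\times$. This prescribes $\det\kappa$ on the units. An unramified twist prescribes it on a uniformizer.

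\subsection{One step of the ramification filtration}\label{sub:line}
Let $\Omega_y$ be the set of $\CP$-orbits of irreducible representations of $\CR^y$, and define $\Omega_{y+}$ similarly. Restriction gives maps $\Omega_y\to\Omega_{y+}\to\Omega_{y'}$ for $0<y<y'$. For $\omega$ in one of these sets, let $F_\omega$ be the tame extension fixed by the stabilizer of $\omega$ in $\CW_F$. By Clifford theory, an irreducible representation of $\CW_F$ containing $\omega$ is induced from its $\omega$-part, which is an irreducible representation of $\CW_{F_\omega}$. If $U$ is a representation of $\CW_F$ not containing $\omega$, put
$$\pair{\omega,U}=c(\Lambda\otimes U^\vee)^{1/\dim\Lambda}\in\Xi_{F_\omega},$$
where $\Lambda$ is an irreducible representation of $\CP$ containing $\omega$. This is independent of $\Lambda$, because the restriction of $\Lambda$ is a multiple of the sum of the members of $\omega$.

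Fix a rational $y>0$ and $\nu\in\Omega_{y+}$. Put $K=F_\nu$, and let $\CB\subset\Omega_y$ be the fibre over $\nu$. The characters of the abelian group $\CR^y/\CR^{y+}$ act transitively on $\CB$ by twisting, with a finite stabilizer $X_0$. The additive map $c\mapsto\prod_{\chi\in X_0}(c+c_\chi)$ identifies the quotient of $L_y$ by $X_0$ with $L=L_{y|X_0|}$. Thus $\CB$ is an affine line under $L$, compatibly with the action of $\CW_K$, and
$$b-b'=\prod_{\chi b'=b}c_\chi\qquad(b\ne b'\in\CB).$$

\begin{lemma}\label{lem:pair}
There are $A\in\Xi_K$ and $t\in p^{\mathbb Z}$, depending only on $y$ and $\nu$, with the following property. Let $U$ be an irreducible representation of $\CW_F$ containing $b\in\CB$, with $b$-part $V$. If $\alpha\in\CB$ is not conjugate to $b$, then
$$\pair{\alpha,U}=A^{\dim U/[K:F]}\prod_{b'\in\CW_Kb}(\alpha-b')^{t\dim V}.$$
\end{lemma}
\begin{proof}
Let $\Lambda$ contain $\alpha$. Let $S_\nu$ be the sum of the members of $\nu$; its dimension is a power of $p$. On $\CR^{y+}$ we have
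$$\Lambda\otimes U^\vee=\frac{\dim\Lambda\,\dim U}{[K:F](\dim S_\nu)^2}\sum_{\nu'\in\CW_F\nu}S_\nu\otimes S_{\nu'}^\vee .$$
So the characters $\chi$ of slope greater than $y$ give the first factor. A character $\chi$ of slope $y$ occurs only if $\chi b'=\alpha$ for some $b'\in\CW_Kb$. Its multiplicity is then $t\dim\Lambda\dim V$, where $t^{-1}=\sum_{\rho\in\alpha}(\dim\rho)^2$. This sum is a power of $p$ and is unchanged by twisting $\alpha$.
\end{proof}

We also need the dimensions of the representations containing a given point of $\CB$. For an irreducible representation $\tau$ of $\CW_K$, let $f(\tau)$ be the number of unramified characters fixing it. Then $e(\tau)=\dim\tau/f(\tau)$ is the dimension of its constituents on inertia. Divide the irreducible representations of $\CW_K$ containing $\nu$ into \emph{packets}, according to the $\CW_K$-orbit in $\CB$ that they contain. The following is a restatement of results of Bushnell--Kutzko and Bushnell--Henniart.

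\begin{proposition}\label{prop:types}
There are positive integers $e_0,e_1,f_0$, and a bijection between the packets and the monic irreducible polynomials $h$ over the extension of $k_K$ of degree $f_0$, with the following property. Put $e_h=e_0e_1$ for $h\ne X$, and $e_X=e_0$. Every $\tau$ in the packet of $h$ satisfies $e_h\mid e(\tau)$ and $f_0\deg h\mid f(\tau)$, and some $\tau$ gives equality in both.
\end{proposition}
\begin{proof}
Let $\Theta$ be the endo-class of the simple character in the supercuspidal representation attached to $\tau$, and let $E$ be a parameter field of $\Theta$. Then $e(\tau)=e(E/K)$, and for fixed $\Theta$ the number $f(\tau)$ ranges over the positive multiples of $f(E/K)$ \cite[\S6.2]{BK}. The Higher Ramification Theorem \cite[\S6.5]{BH17} says that a continuous increasing function takes the level above which two parameters meet to the normalized level above which their simple characters intertwine. Hence there is a rational $\epsilon>0$ such that the $\tau$ containing $\nu$ are those whose simple characters have a given truncation above level $\epsilon$. The packets correspond to the extensions of this truncation to level $\epsilon$, up to endo-equivalence.

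The truncation comes from a simple or null stratum with some field $E_0$. Put $e_0=e(E_0/K)$ and $f_0=f(E_0/K)$. Fix one extension $\theta_0$ attached to that stratum. The other extensions have the form $\theta_0\psi_c$, and they are classified by the intertwining class of the derived stratum of $c$ over $E_0$; see \cite[\S\S2.2, 2.4, 3.3]{BK} and \cite[\S9]{SS}. This stratum is either null, in which case we put $h=X$, or it is given by a minimal element $c_0$ of level $\epsilon e_0$ over $E_0$. In the second case it is classified by the irreducible factor $h\ne X$ of its characteristic polynomial, and every such $h$ occurs. The extension $E_0[c_0]/E_0$ has residue degree $\deg h$, and its ramification index is the denominator $e_1$ of $\epsilon e_0$. By \cite[(2.2.8)]{BK}, the field of the refined stratum has the same ramification index and residue degree as $E_0[c_0]$. Further refinement can only multiply these invariants.
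\end{proof}

\begin{corollary}\label{cor:line}
One can choose a $\CW_K$-fixed origin in $\CB$, identifying $\CB$ with $L$, so that the following holds. Let $e$ be the order of the character by which the inertia group of $K$ acts on $L$. Fix a $\CW_K$-invariant $w\ne0$ in $L^{\otimes e}$ and put $a(b)=b^e/w\in\ov k$. There are an integer $D$, with $D/(e[K:F])$ a power of $p$, and irreducible representations $\tau_b$ of $\CW_F$ containing $b$, for $b\in\CB$, such that:
\begin{enumerate}
\item $\dim\tau_0$ divides $D/e$, and $\dim\tau_b=D\deg a(b)$ for $b\ne0$, degrees being taken over $k_K$;
\item the $b$-part of $\tau_b$ has dimension a power of $p$;
\item $\dim\tau_b$ divides the dimension of each irreducible representation of $\CW_F$ containing $b$.
\end{enumerate}
Moreover, if $b\ne0$ and $h_b$ is the minimal polynomial of $a(b)$ over $k_K$, then
\begin{equation}\label{eq:res}
\prod_{b'\in\CW_Kb}(\alpha-b')=w^{\deg h_b}\,h_b(a(\alpha))\qquad(\alpha\in\CB).
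\end{equation}
\end{corollary}
\begin{proof}
Inertia orbits in $\CB$ have order prime to $p$, so their barycentres are fixed by inertia. If $e>1$, this fixed point is unique, and hence fixed by $\CW_K$. If $e=1$, inertia acts trivially and Frobenius acts by a map $z\mapsto\lambda z^{|k_K|}+\lambda'$, which has a fixed point. Take a fixed point as origin. The inertia orbits are then the fibres of $a$. This gives \eqref{eq:res}. It also shows that $F_b/K$ has residue degree $\deg a(b)$, and ramification index $e$ if $b\ne0$.

Let $h$ be the polynomial attached to the packet of $b$ in Proposition \ref{prop:types}. The members of this packet are induced from $F_b$, so
$$\deg a(b)\mid f_0\deg h,\qquad e(F_b/K)\mid e_h .$$
Put $Q=|k_K|$. As $n\to\infty$, there are $\sim Q^{f_0n}/n$ packets with $\deg h=n$, and $\sim Q^{f_0n}/(f_0n)$ packets with $\deg a(b)\mid f_0n$. Hence $f_0=1$. For each $n$, the packets with $\deg h\mid n$ now form a subset of those with $\deg a(b)\mid n$, and the two sets have the same finite size. Thus $\deg h=\deg a(b)$.

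Next we show that $e_h/e(F_b/K)$ is a power of $p$. Work in a sufficiently large finite quotient $\ov\CP\rtimes H$ of the inertia group of $F_b$, with $H$ cyclic of order prime to $p$. By Glauberman's lemma \cite[13.8]{Is}, $H$ fixes some $\rho\in b$. Extend $\rho$ to $\ov\CR^yH$ and induce it to the inertia group of $K$. The dimension of the result is $e(F_b/K)$ times a power of $p$. Each of its constituents occurs in a member of the packet, so $e_h$ divides this dimension, as required.

If $e>1$, the packet of the origin is therefore the only one for which $e_h$ is a power of $p$, so it is the packet of $X$. If $e=1$, the packet of $X$ comes from a fixed point, and we move the origin there. Now put $D=e_0e_1[K:F]$, and obtain $\tau_b$ by inducing to $\CW_F$ a member of least dimension in the packet of $b$.
\end{proof}

\section{The depth zero case}\label{sec:zero}

\begin{proposition}\label{prop:zero}
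Let $\kappa_1,\kappa_2$ be irreducible tame representations of $\CW_F$ of dimension $n$, with equal determinants. Assume that
\begin{equation}\label{eq:range}
\text{$q$ is odd and $n\ge5$,\quad or\quad $q\ge4$ and $n\ge6$,\quad or\quad $n\ge18$.}
\end{equation}
If $\ve((\kappa_1-\kappa_2)\otimes\kappa)=1$ for all irreducible tame $\kappa$ with $n/4\le\dim\kappa\le n/2$, then $\kappa_1\cong\kappa_2$.
\end{proposition}
\begin{proof}
Write $k_r=\mathbb F_{q^r}$. The representation $\kappa_j$ is induced from a tame character of the unramified extension of degree $n$. Let $\theta_j^{-1}$ be the resulting regular character of $k_n^\times$. Then $\theta_1=\theta_2$ on $k_1^\times$. If $\theta_1$ and $\theta_2$ are conjugate, then $\kappa_2$ is the twist of $\kappa_1$ by an unramified character. Its order divides $n$ because the determinants agree, so $\kappa_1\cong\kappa_2$. Suppose that they are not conjugate.

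For $r<n$ and any character $\eta$ of $k_r^\times$, put
$$G_j(\eta)=\sum_{x\in(k_n\otimes k_r)^\times}\theta_j(\Nm_nx)\,\eta(\Nm_rx)\,\psi(\mathrm{Tr}\,x),$$
where $\Nm_n,\Nm_r$ are the norms to $k_n,k_r$. This is a product of Gauss sums of nontrivial characters, so $|G_j(\eta)|=q^{nr/2}$. The hypothesis says that $G_1(\eta)=G_2(\eta)$ when $\eta$ is regular and $n/4\le r\le n/2$.

Take $r=[n/2]$. The average of $G_1(\eta)\ov{G_2(\eta)}$ over all $\eta$ is
$$S=\sum_{\Nm_rx=\Nm_ry}\theta_1(\Nm_nx)\,\theta_2(\Nm_ny)^{-1}\psi(\mathrm{Tr}(x-y)).$$
It is the trace of the $r$-th power of Frobenius on the compactly supported cohomology of a rank one sheaf on a torus over $k_1$. Over $k_n$, this cohomology is the stalk at $1$ of the hypergeometric sheaf of type $(n,n)$ attached to the disjoint lists $(\theta_1^{q^i})_i$ and $(\theta_2^{q^i})_i$.

By \cite[Theorem 8.4.2]{Ka}, that sheaf is a middle extension of generic rank $n$, pure of weight $2n-1$. Its monodromy at $1$ is a pseudoreflection whose determinant is the quotient of the products of the two lists. These products are equal, as $\theta_1=\theta_2$ on $k_1^\times$. So the monodromy is unipotent, with one Jordan block of size $2$. By \cite[1.8.4]{De}, the stalk has $n-2$ eigenvalues of weight $2n-1$ and one of weight $2n-2$. Hence
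$$q^{-nr}|S|\le(n-2)q^{-r/2}+q^{-r}.$$
If $\nu_r$ is the proportion of non-regular $\eta$, the hypothesis gives $q^{-nr}|S|\ge1-2\nu_r$. Therefore
\begin{equation}\label{eq:ineq}
1\le2\nu_r+(n-2)q^{-r/2}+q^{-r}.
\end{equation}

We have $\nu_r\le2q^{-r/2}$, so the right side is at most $(2r+4)q^{-r/2}$. This is less than $1$ if $r\ge9$, and also if $r\ge5$ and $q\ge3$. For smaller $r$ we use $\nu_2=1/(q+1)$, $\nu_3=1/(q^2+q+1)$ and $\nu_4=1/(q^2+1)$, which give these upper bounds for the right side of \eqref{eq:ineq}:
$$\begin{array}{c|c|c|c}
n=5,\ q\ge5&n=6,\ q\ge3&n=7,\ q\ge4&n=8,9,\ q\ge3\\ \hline
0.974&0.961&0.736&0.991
\end{array}$$
Only the cases $q=3$, $n\in\{5,7\}$ remain.

In these cases we may twist both $\kappa_j$ by a tame character so that the $\theta_j$ are trivial on $k_1^\times$. Their orders then divide $11^2$ or the prime $1093$. Let $N$ be the larger order, say that of $\theta_1$. Using the Teichm\"uller character, represent $\theta_j$ by $a_j\in\frac1N\mathbb Z/\mathbb Z$. Write $\{x\}$ for the fractional part, and put $T(a)=\sum_{i=0}^{n-1}\{3^ia\}$. Take $r=2$ and $\eta$ of order $4$, which is regular. By Stickelberger's theorem, the Galois conjugate of $G_j(\eta)$ indexed by $u\in(\mathbb Z/N)^\times$ has $3$-adic valuation
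$$\sum_{i=0}^{n-1}\bigl(\{3^iua_j+\tfrac14\}+\{3^iua_j+\tfrac34\}\bigr)=T(4ua_j)-T(2ua_j)+n .$$
This number is therefore independent of $j$.

Let $\chi$ be a character of the cyclic group $(\mathbb Z/N)^\times$ whose kernel is the subgroup $\pair3$ of order $n$. Then $\chi$ is odd and primitive, and $\chi(2)\ne1$ because $2^n\not\equiv1\pmod N$. Multiply the last expression by $\chi(u)$ and sum over $u$. We get $0$ if $a_j$ has order less than $N$, and otherwise
$$n\,(\ov\chi(4)-\ov\chi(2))\,B_{1,\chi}\;\ov\chi(Na_j).$$
The Bernoulli number $B_{1,\chi}$ is nonzero. So $a_2$ has order $N$ and $a_2\in\pair3a_1$, contrary to our assumption.
\end{proof}

\section{Proof of the local converse theorem}\label{sec:proof}

Let $\sigma_1,\sigma_2$ be irreducible representations of $\CW_F$ of dimension $l$. For a representation $\tau$ of $\CW_F$, put
$$\Delta(\tau)=\ve((\sigma_1-\sigma_2)\otimes\tau^\vee).$$
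If $\tau$ is irreducible of dimension less than $l$, the $L$-factors of $\sigma_j\otimes\tau^\vee$ and of its dual are trivial. The ratio of the two gamma factors is then given by the values of $\Delta$ on the unramified twists of $\tau$. Throughout this section we assume
\begin{equation}\tag{$\CC$}
\Delta(\tau)=1\text{ for every irreducible $\tau$ with }l/4\le\dim\tau\le l/2 .
\end{equation}

\subsection{First consequences of condition $\CC$}

\begin{lemma}\label{lem:central}
For any choice of $\psi$, condition $\CC$ implies $\det\sigma_1=\det\sigma_2$.
\end{lemma}
\begin{proof}
Let $K/F$ be unramified or separable quadratic, of degree in $[l/4,l/2]$. Every $c\in K^\times$ of sufficiently negative valuation is attached to a character $\xi$ as in Theorem \ref{thm:DH}. After multiplying $\xi$ by a character of bounded conductor, we may assume that $\Ind_{K/F}\xi$ is irreducible. Then $\CC$ gives $\det(\sigma_1-\sigma_2)(\Nm_{K/F}c)=1$, and these $c$ generate $K^\times$.

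If $l\ne5$, the interval $[l/4,l/2]$ contains $1$ or two consecutive integers, so the norm groups of the unramified $K$ generate $F^\times$. If $l=5$, the norm groups of two distinct quadratic extensions do.
\end{proof}

It follows that the equalities \eqref{eq:gamma} are independent of $\psi$, which we now take of level one.

\begin{lemma}\label{lem:first}
Let $\tau$ be irreducible of dimension at most $l/2$.
\begin{enumerate}
\item There is $x\ge0$ such that, for both $j=1,2$ and all $y>0$, $\tau$ meets $\sigma_j$ on $\CR^y$ exactly when $y>x$. In particular, $\tau$ meets $\sigma_1$ on $\CP$ if and only if it meets $\sigma_2$ on $\CP$.
\item Suppose that $\tau$ does not meet the $\sigma_j$ on $\CP$. Then $c(\Lambda\otimes\sigma_1^\vee)=c(\Lambda\otimes\sigma_2^\vee)$ for each constituent $\Lambda$ of $\tau|_\CP$. Moreover $\Delta(\tau)=\pm1$, and $\Delta(\tau)=1$ unless $4<l/\dim\tau<6$.
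\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda$ be a constituent of $\tau|_\CP$. Use the notation of \S\ref{sub:wild}, and put $d=\dim\Ind_{K/F}\Lambda$ and $k=[l/(2d)]$. Then $d\mid\dim\tau$ and $kd\in[l/4,l/2]$. If $d\le l/6$, then $k\ge3$ and $(k-1)d\in[l/4,l/2]$ as well.

(1) The statement depends only on $\Lambda$, so we may assume $\dim\tau=kd$. Condition $\CC$, applied to the unramified twists of $\tau$, shows that the $\sigma_j\otimes\tau^\vee$ have equal Swan conductors. The set of $y>0$ for which $\tau$ meets $\sigma_j$ on $\CR^y$ is an interval $(x_j,\infty)$. For such $y$ the two restrictions are proportional, so $\dim\Hom_{\CR^y}(\tau,\sigma_j)=(l/\dim\tau)\dim\Hom_{\CR^y}(\tau,\tau)$. Since
$$\sw(\sigma_j\otimes\tau^\vee)=\int_0^\infty\bigl(l\dim\tau-\dim\Hom_{\CR^y}(\tau,\sigma_j)\bigr)dy,$$
we get $x_1=x_2$.

(2) Put $c_j=c(\sigma_j\otimes\Lambda^\vee)$. It differs from $c(\Lambda\otimes\sigma_j^\vee)$ by a sign independent of $j$. Put $u=\Delta(\Ind_{K/F}\Lambda)$. For tame $\kappa$, formula \eqref{eq:tame} gives
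$$\Delta(\Ind_{K/F}(\Lambda\otimes\kappa))=u^{\dim\kappa}\det\kappa(c_1/c_2).$$
Taking $\kappa$ irreducible of dimension $k$, with arbitrary tame determinant, we find $c_1=c_2$ and $u^k=1$. So $\Delta(\tau)$ is a power of $u$. If $d\le l/6$, then also $u^{k-1}=1$, whence $u=1$. Otherwise $k\le2$, so $u=\pm1$, and $\dim\tau>l/6$. Finally, $\Delta(\tau)=1$ by $\CC$ if $\dim\tau\ge l/4$.
\end{proof}

\subsection{Twists which meet $\sigma_1$ on wild inertia}

\begin{proposition}\label{prop:meet}
Write $\sigma_1=\Ind_{K/F}(\Lambda\otimes\kappa_1)$ as in \S\ref{sub:wild}. If $n=\dim\kappa_1$ satisfies \eqref{eq:range}, then $\sigma_1\cong\sigma_2$.
\end{proposition}
\begin{proof}
Put $\rho=\Ind_{K/F}\Lambda$, of dimension $d=l/n\le l/5$. By Lemma \ref{lem:first}(1), $\sigma_2=\Ind_{K/F}(\Lambda\otimes\kappa_2)$ for some $\kappa_2$. We first show that $\delta=\det(\kappa_1-\kappa_2)$ is trivial.

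Put $\rho'=\Ind_{K/F}(\Lambda\otimes\delta)$. Then $\det(\rho'-\rho)=\det(\sigma_1-\sigma_2)=1$. An irreducible $\tau$ of dimension at most $d/2$ does not contain $\Lambda$. So \eqref{eq:tame} and Lemma \ref{lem:first}(2) give
$$\ve((\rho'-\rho)\otimes\tau^\vee)=\delta(c(\Lambda\otimes\tau^\vee))^{-1}=\Delta(\tau)=1 .$$
By Theorem \ref{thm:J} for $\GL_d$, or by the equality of determinants if $d=1$, we have $\rho'\cong\rho$. Hence $\delta=1$ by \S\ref{sub:wild}.

Now let $\tau=\Ind_{K/F}(\Lambda\otimes\kappa)$, with $\kappa$ irreducible and tame. As a representation of $\CW_K$, $\Lambda\otimes\tau^\vee=\kappa^\vee\oplus V$ with $V^\CP=0$. Since $\delta=1$, formula \eqref{eq:tame} gives $\Delta(\tau)=\ve((\kappa_1-\kappa_2)\otimes\kappa^\vee)$. Proposition \ref{prop:zero}, applied over $K$, shows that $\kappa_1\cong\kappa_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $\sigma_j$ be the parameter of $\pi_j$. Put $n_0=6$ if $q\ge4$ and $n_0=18$ if $q=2$. The hypothesis includes $\CC$. If some irreducible $\tau$ of dimension at most $l/n_0$ meets $\sigma_1$ on $\CP$, then $\dim\kappa_1\ge n_0$ and Proposition \ref{prop:meet} applies. Otherwise $\Delta(\tau)=1$ for all these $\tau$ by Lemma \ref{lem:first}, and Theorem \ref{thm:J} applies.
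\end{proof}

\subsection{Removing the sign}
In this subsection $p$ is odd. Fix an irreducible $\tau$ of dimension at most $l/2$ which does not meet the $\sigma_j$ on $\CP$. Let $x$ be as in Lemma \ref{lem:first}(1); it is positive and rational. We will prove that $\Delta(\tau)\equiv1$.

\begin{lemma}\label{lem:branch}
The representations $\sigma_1$ and $\sigma_2$ meet on $\CR^x$.
\end{lemma}
\begin{proof}
Some $\nu\in\Omega_{x+}$ is contained in $\tau$, $\sigma_1$ and $\sigma_2$. Use the notation of \S\ref{sub:line} for this $\nu$, and let $\sigma_j$ contain $\alpha_j\in\CB$. Suppose that $\alpha_1,\alpha_2$ are not conjugate.

The dimension of $\tau_{\alpha_j}$ divides $l$, and by Lemma \ref{lem:first}(1) it exceeds $l/2$. So it equals $l$. On the other hand $\dim\tau_0\le\dim\tau\le l/2$. Hence $\alpha_j\ne0$, and the minimal polynomials $H_1\ne H_2$ of $a(\alpha_1),a(\alpha_2)$ have the same degree $f=l/D$. The $\alpha_j$-part of $\sigma_j$ has dimension $D/(e[K:F])$, a power of $p$ independent of $j$.

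Suppose that $b=0$ or $\deg a(b)\le f/2$. Then $b$ is not conjugate to either $\alpha_j$, and $\dim\tau_b\le l/2$. Lemma \ref{lem:first}(2) gives $\pair{b,\sigma_1}=\pair{b,\sigma_2}$. By Lemma \ref{lem:pair}, formula \eqref{eq:res} and the unique $p$-divisibility of $\Xi$, this means that $H_1(a(b))=H_2(a(b))$. So $H_1-H_2$ has at least $3^{[f/2]}\ge f$ roots. Its degree is less than $f$, a contradiction.
\end{proof}

Choose $\omega_x\in\Omega_x$ contained in both $\sigma_j$. For $y\ge x$, let $\omega_y$ be its image in $\Omega_y$, and put $K_y=F_{\omega_y}$. Let $V_{j,y}$ be the $\omega_y$-part of $\sigma_j$, and consider the character
$$\delta_y=\det(V_{1,y}-V_{2,y})$$
of $K_y^\times$. For $y'>y$, the representation $V_{j,y'}$ is induced from $V_{j,y}$, so $\delta_{y'}$ is the restriction of $\delta_y$ to $K_{y'}^\times$.

\begin{lemma}\label{lem:formula}
If $y\ge x$ and $U$ is a representation of $\CW_F$ not containing $\omega_y$, then
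$$\Delta(U)\equiv\delta_y(\pair{\omega_y,U})^{-1}.$$
\end{lemma}
\begin{proof}
Drop the index $y$ from $\omega_y,K_y,V_{j,y},\delta_y$. We have $\Delta(U)=\ve((V_1-V_2)\otimes U^\vee)$. Let $\rho\in\omega$ have stabilizer $\CW_M$. Then $\CW_K=\CP\CW_M$, so $M/K$ is totally wildly ramified. By Clifford theory,
$$V_j=\Ind_{M/K}(\tilde\rho\otimes\mu_j),$$
where $\tilde\rho$ is a projective extension of $\rho$, and $\mu_1,\mu_2$ are projective representations of $\CW_M/\CR^y$ with the same multiplier and dimension. Thus $\lambda=\det\mu_1/\det\mu_2$ is a character of $M^\times$, and $\delta=\lambda^{\dim\rho}|_{K^\times}$.

Every $\chi$ occurring in $V_j\otimes U^\vee$ has slope at least $y$, so its eigenspace is determined by the action of $\CR^y$. As $\CP$ fixes $\chi$, we get
$$(V_j\otimes U^\vee)_\chi=\Ind_{MK_\chi/K_\chi}\bigl((\tilde\rho\otimes U^\vee)_\chi\otimes\mu_j\bigr).$$
Put $n_\chi=\dim(\rho\otimes U^\vee)_\chi$. The quotient of the determinants for $j=1,2$ is the restriction of $(\lambda\circ\Nm_{MK_\chi/M})^{n_\chi}$ to $K_\chi^\times$. This equals $(\lambda|_{K^\times}\circ\Nm_{K_\chi/K})^{n_\chi}$. Now apply \eqref{eq:H}, noting that $\prod_\chi c_\chi^{n_\chi}=\pair{\omega,U}^{\dim\rho}$.
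\end{proof}

\begin{proposition}\label{prop:delta}
We have $\delta_y\equiv1$ for all $y\ge x$.
\end{proposition}
\begin{proof}
For large $y$ we have $K_y=F$, and the claim is Lemma \ref{lem:central}. The field $K_y$ changes only at finitely many rational values of $y$. So it suffices to treat the following situation. The image $\nu\in\Omega_{y+}$ of $\alpha=\omega_y$ has field $K=F_\nu$ strictly smaller than $K'=K_y$, and the homomorphism $\delta:\Xi_{K'}\to\mathbb C^\times/\mu_{p^\infty}$ given by $\delta_y$ is trivial on $\Xi_K$. We must show that $\delta=1$.

Use Corollary \ref{cor:line}. Since $K'\ne K$, we have $\alpha\ne0$. Put $z=a(\alpha)$, and let $H$ be its minimal polynomial over $k=k_K$, of degree $f$. Then $[K':K]=ef>1$ and $Df\mid l$. The residue field of $K'$ is $k'=k(z)$. The valuation of $\alpha$ has order $e$ modulo $v(\Xi_K)$, so $\Xi_{K'}$ is generated by $\Xi_K$, $\alpha$ and $k'^\times$. Also $\delta(z)=\delta(\alpha)^e$.

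By Lemmas \ref{lem:pair} and \ref{lem:formula} and formula \eqref{eq:res}, we have, up to exponents in $-p^{\mathbb Z}$,
\begin{equation}\label{eq:values}
\Delta(\tau_0)\equiv\delta(\alpha),\qquad \Delta(\tau_b)\equiv\delta(h_b(z))\quad(b\ne0,\ \deg h_b\le f/2).
\end{equation}
Here $h_b$ can be any monic irreducible polynomial other than $X$ of degree at most $f/2$. Lemma \ref{lem:first}(2) applies to all these twists, because $\dim\tau_0$ divides $l/(ef)$ and $\dim\tau_b=D\deg h_b\le l/2$. So the values in \eqref{eq:values} are $\pm1$. Each equals $1$ if $l$ is an even multiple of the dimension of the twist.

By counting dimensions, every element of $k'^\times$ has the form $g_1(z)/g_2(z)$, with $g_1,g_2\in k[X]$ of degree at most $[f/2]$. Hence $\delta^2=1$. If $ef$ is odd, then $K^\times/K^{\times2}\to K'^\times/K'^{\times2}$ is an injection between groups of order $4$, so $\delta=1$.

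Suppose that $ef$ is even and $\delta\ne1$. Then $\delta(\alpha)=\delta(z)=1$, so $\delta$ restricts to the quadratic character of $k'^\times$. As $\delta$ is trivial on $k^\times$, the degree $f=2r$ is even. By \eqref{eq:values}, $\delta(h(z))=1$ for every monic irreducible $h$ whose degree divides $r$.

Let $k''/k$ have degree $r$. If $u\in k''$ has characteristic polynomial $g$ over $k$, then $g$ is a power of such an $h$. So
$$\Nm_{k''/k}H(u)=\Nm_{k'/k}\,g(z)$$
is a nonzero square in $k$, and $H(u)$ is a nonzero square in $k''$. Put $Q=|k''|$. The smooth projective curve $Y^2=H(X)$, of genus $r-1$, therefore has $2(Q+1)$ points over $k''$. Weil's bound gives $Q+1\le2(r-1)\sqrt Q$. This is impossible, since $\sqrt Q\ge3^{r/2}>2(r-1)$.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{thm:main}]
The parameters $\sigma_j$ of the $\pi_j$ satisfy $\CC$. If an irreducible $\tau$ of dimension less than $l/4$ meets $\sigma_1$ on $\CP$, then $\dim\kappa_1\ge5$, and Proposition \ref{prop:meet} finishes the proof. Otherwise every irreducible $\tau$ of dimension less than $l/4$ satisfies $\Delta(\tau)=\pm1$ by Lemma \ref{lem:first}. It also satisfies $\Delta(\tau)\equiv1$, by Lemma \ref{lem:formula} with $y=x$ and Proposition \ref{prop:delta}. As $p$ is odd, $\Delta(\tau)=1$. Now Lemma \ref{lem:central} and Theorem \ref{thm:J} give $\pi_1\cong\pi_2$.
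\end{proof}

\section{Necessity of the ranks}\label{sec:nec}

In this section $p$ is arbitrary. Let $N_r\subset\GL_r(F)$ be the upper triangular unipotent group, with its usual character $\psi$. Let $\ov B_r$ be the lower triangular Borel subgroup.

\subsection{A test vector for the twist}
Given a real $t>0$, put
$$\fg_a=\{X\in\Mat_{r\times r}(F):v(X_{jj'})\ge a+(j-j')t\text{ for all }j,j'\},$$
and define $\fg_{a+}$ with strict inequalities. Put $K_t=1+\fg_t$, $K_{t+}=1+\fg_{t+}$ and $K_{0+}=1+\fg_{0+}$. The characters of $K_t/K_{t+}$ are the $\psi_X(h)=\psi(\mathrm{tr}\,X(h-1))$, with $X\in\fg_{-t}/\fg_{-t+}$. For a column $y\in F^r$, let $C_y$ be the companion matrix with ones on the subdiagonal and last column $y$. Its characteristic polynomial is $Q_y=X^r-\sum_jy_jX^{j-1}$.

\begin{lemma}\label{lem:test}
Let $\tau$ be a supercuspidal representation of $\GL_r(F)$, and let $t_0>0$. There are $t\ge t_0$, a companion matrix $C\in\fg_{-t}$ and a $\psi^{-1}$-Whittaker function $W'$ of $\tau$ such that:
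\begin{enumerate}
\item $W'(1)=1$, and $W'$ transforms on the right under $K_t$ by $\psi_C^{-1}$;
\item if $W'(h)\ne0$ and $h$ has the same last row as an element of $K_t$, then $h\in N_r(\ov B_r\cap K_t)$;
\item if $t>t_0$, then $t$ is the depth of $\tau$ and $v(\det C)=-rt$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $t$ grows, the groups $\ov B_r\cap K_{t+}$ shrink to $\{1\}$, and they are locally constant from the right. Let $t\ge t_0$ be minimal such that some Whittaker function $W'$ with $W'(1)\ne0$ is fixed by $\ov B_r\cap K_{t+}$. We have $K_{t+}=(N_r\cap K_{t+})(\ov B_r\cap K_{t+})$, and $\psi$ is trivial on the first factor. So averaging $W'$ over $K_{t+}$ does not change $W'(1)$. Decomposing under $K_t$, we may assume that $W'$ transforms by some $\psi_X^{-1}$.

Since $W'(1)\ne0$, we have $\psi_X=\psi$ on $N_r\cap K_t$. So we can choose $X$ with ones on the subdiagonal and zeros below it. The matrix $u$ with columns $e_1,Xe_1,\dots,X^{r-1}e_1$ lies in $N_r\cap\fg_0$, and $C=u^{-1}Xu$ is a companion matrix. Translating $W'$ by $u^{-1}$ and rescaling gives (1). The group $K_{0+}$ acts trivially on $K_t/K_{t+}$. So, after a further average, $W'$ also transforms by $\psi^{-1}$ under $N_r\cap K_{0+}$.

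Suppose that $W'(\diag(h',I_{r-m}))\ne0$, with $h'\in\GL_m(F)$ and $m<r$. Translating by elements of $N_r\cap K_{0+}$ supported in column $m+1$, we get $\psi((h'z)_m)=\psi(z_m)$ whenever $v(z_j)>(j-m-1)t$ for all $j$. Hence the $j$-th entry of the last row of $h'-1$ has valuation at least $(m-j+1)t$. Right multiplication by an element of $\ov B_r\cap K_t$ therefore turns the last row of $h'$ into $(0,\dots,0,1)$. Descending induction on $m$ proves (2).

Let $t>t_0$. By minimality, $W'$ is not fixed by $\ov B_r\cap K_t$. So the last column of $C$ is not that of an element of $\fg_{-t+}$. Thus $C+\fg_{-t+}$ contains no nilpotent element, and $(K_t,\psi_C^{-1})$ is an unrefined minimal $K$-type of $\tau$. By \cite[Theorem 5.2]{MP}, $\tau$ has depth $t$ and all its unrefined minimal $K$-types are associate. Since $\tau$ is supercuspidal, it contains a simple stratum \cite[Chapter 8]{BK}, and all elements of the corresponding coset have determinant of valuation $-rt$. The same is then true of some element of $C+\fg_{-t+}$, and hence of $C$.
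\end{proof}

\subsection{Construction of the examples}
Let $1\le i<n$ with $\gcd(i,n)=1$. Choose an odd integer $N=2k-1>2n^2$ with $Ni\equiv1\pmod n$. Let $E=F[\Pi]$, where $\Pi^n$ is a uniformizer of $F$, and put $\beta=\Pi^{-N}$. Identify $\GL_n(F)$ with $\mathrm{Aut}_F(E)$ by the basis $e_j=\beta^{j-1}$, $1\le j\le n$. Let $U^k$ be the group of all $g$ such that $g-1$ raises $E$-valuations by at least $k$.

The character $\psi_\beta(g)=\psi(\mathrm{tr}\,\beta(g-1))$ of $U^k$ extends to $J=E^\times U^k$. Distinct extensions compactly induce to distinct supercuspidal representations of depth $N/n$ \cite{Ca,BK}. Fix an extension $\theta_1$, and put $\theta_2=\chi\theta_1$, where $\chi$ is a character of $J/U^k=E^\times/U^k_E$ of one of two kinds:
\begin{itemize}
\item[(a)] $\chi$ is trivial on $\Pi^{\mathbb Z}F^\times U_E^2$ and nontrivial on $U_E^1$;
\item[(b)] $n=4$ and $\chi$ is unramified of order $2$.
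\end{itemize}
The induced representations $\pi_1,\pi_2$ are not isomorphic and have equal central characters.

\begin{proposition}\label{prop:ex}
Let $\tau$ be supercuspidal of rank $r<n$. In case (a), equality \eqref{eq:gamma} can fail only if either $i\mid r$ and $\tau$ has depth less than $N/n$, or $(n-i)\mid r$ and $\tau$ has depth greater than $N/n$. In case (b), equality \eqref{eq:gamma} holds if $r=2$.
\end{proposition}
\begin{proof}
An element of $J$ that fixes a nonzero vector or a nonzero linear form lies in $U^k$. In particular $N_n\cap J=N_n\cap U^k$. On this group $\psi_\beta=\psi$, since $\beta$ is a companion matrix. So, as in \cite{PS}, $\pi_j$ has a Whittaker function $W_j$ supported on $N_nJ$, with $W_j(ug)=\psi(u)\theta_j(g)$ for $u\in N_n$ and $g\in J$. The functions $W_1,W_2$ agree on matrices with last row $(0,\dots,0,1)$. For all $g$ we have
\begin{equation}\label{eq:W}
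W_2(g)=\chi(g^{-1}e_1)^{-1}W_1(g),
\end{equation}
where $g^{-1}e_1$ is viewed in $E^\times$.

We use the functional equation of \cite{JPSS} in the form given in \cite[\S3]{YZ}. Put
\begin{align*}
\Psi(W)&=\int_{N_r\backslash\GL_r(F)}W(\diag(h,I_{n-r}))W'(h)|\det h|^{s-\frac{n-r}2}dh,\\
\widetilde\Psi(W)&=\int_{N_r\backslash\GL_r(F)}\int W\left(\begin{pmatrix}1&&\\&I_{n-r-1}&\\&z&I_r\end{pmatrix}\begin{pmatrix}&I_{n-r}\\h&\end{pmatrix}\right)W'(h)|\det h|^{s-\frac{n-r}2}dz\,dh .
\end{align*}
Then $\widetilde\Psi(W)=\omega_\tau(-1)^{n-1}\gamma(s,\pi_j\times\tau,\psi)\Psi(W)$ for every Whittaker function $W$ of $\pi_j$.

Take $t$, $C=C_{y^0}$ and $W'$ from Lemma \ref{lem:test}, with $t_0=N/n-1$. For $y\in F^r$, let $u_y\in N_n$ send $e_{r+1}$ to $e_{r+1}+\sum y_je_j$ and fix the other basis vectors. Let $Y=\{y:C_y\in C+\fg_{-t+}\}$, with measure of total mass one, and put
$$W_j^\natural(g)=\int_Y\psi(-y_r)W_j(gu_y)\,dy .$$
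Then $\Psi(W_1^\natural)=\Psi(W_2^\natural)$. We claim that this is nonzero.

Integrating over $Y$ shows that $W_1^\natural(\diag(h,I))$ vanishes unless $h$ has the same last row as an element of $K_t$. In that case it equals $\psi(((h-1)y^0)_r)W_1(\diag(h,I))$. By Lemma \ref{lem:test}(2), the integral is taken over the image of $\ov B_r\cap K_t$. Let $h$ lie in this group. Then $\psi(((h-1)y^0)_r)=\psi_C(h)=W'(h)^{-1}$. An entry of $h-1$ lying $m\ge0$ places below the diagonal raises $E$-valuations by at least
$$n(m+1)t-mN\ge N-n^2\ge k.$$
So $\diag(h,I)\in U^k$, and $W_1(\diag(h,I))=\psi_\beta(\diag(h,I))=1$. The integrand is thus $1$ on its support, which proves the claim.

Each matrix $g$ at which $W$ is evaluated in $\widetilde\Psi(W)$ sends $e_{r+1}$ to $e_1$. Hence $(gu_y)^{-1}e_1=Q_y(\beta)$. By \eqref{eq:W}, equality \eqref{eq:gamma} holds provided that $\chi(Q_y(\beta))=1$ for all $y\in Y$.

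Write $Q_y=\sum_{m=0}^ra_mX^{r-m}$. Then $a_0=1$ and $v(a_m)\ge-mt$. If $t=t_0$, then $v_E(a_m\beta^{-m})\ge mn$, so $Q_y(\beta)\in\beta^rU_E^2$. Now let $t>t_0$. Then $t$ is the depth of $\tau$ and $v(a_r)=-rt$. So $d=r(N-nt)$ is an integer congruent to $rN$ modulo $n$. In particular $d\ne0$, and $id\equiv r\pmod n$.

If $d>0$, write $Q_y(\beta)=\beta^r(1+\sum_{m\ge1}a_m\beta^{-m})$. A nonzero term of the sum has $E$-valuation at least $md/r>0$ and congruent to $mN$ modulo $n$. If this valuation is $1$, then $m=i$ and $0<id\le r<n$. This forces $r=id$.

If $d<0$, write $Q_y(\beta)=a_r(1+\sum_{m\ge1}a_{r-m}a_r^{-1}\beta^m)$. A nonzero term has $E$-valuation at least $m|d|/r>0$ and congruent to $-mN$ modulo $n$. If this valuation is $1$, then $m=n-i$ and $0<(n-i)|d|\le r<n$. This forces $r=(n-i)|d|$.

So $Q_y(\beta)$ always lies in $\beta^rU_E^1$ or $F^\times U_E^1$, which settles case (b). Outside the stated exceptions it lies in $\beta^rU_E^2$ or $F^\times U_E^2$, which settles case (a).
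\end{proof}

\subsection{Proof of Theorem \ref{thm:nec}}
Put $d=\gcd(l,m)$, $n=l/d$ and $i=m/d$. Let $F'/F$ be unramified of degree $d$. Carry out the above construction over $F'$, using (b) if $m=l/4$ and (a) otherwise. Let $\rho_1,\rho_2$ be the resulting parameters. They have slope $N/n$ and equal determinants.

Fix an integer $y>2N/n$ and a character $\xi$ of $F'^\times$ whose $d$ conjugates have distinct restrictions to $U^y_{F'}$. The group $\CR^y$ acts on $\xi\otimes\rho_j$ through $\xi$. By Clifford theory, the representations
$$\sigma_j=\Ind_{F'/F}(\xi\otimes\rho_j)$$
are irreducible and not isomorphic. They have dimension $l$ and equal determinants.

Let $\tau$ be an irreducible representation of $\CW_F$ of dimension $r<l$. Then
$$\ve((\sigma_1-\sigma_2)\otimes\tau)=\ve((\rho_1-\rho_2)\otimes\xi\otimes\tau|_{\CW_{F'}}).$$
By Theorem \ref{thm:DH}, each constituent of $\xi\otimes\tau|_{\CW_{F'}}$ of slope at least $y$ contributes $1$. The other constituents make up the space of $\CR^y$-invariants. By Clifford theory again, this space is zero or irreducible of dimension $r/d$. Since $n-i\ge n/2$, Proposition \ref{prop:ex} shows that it contributes $1$ unless $m\mid r$ or $r=l-m$. In case (b) it also contributes $1$ when $r=l/2$. This proves Theorem \ref{thm:nec}. \qed

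\begin{proof}[Proof of the ``only if'' part of Theorem \ref{thm:main}]
Let $l/4\le m\le l/2$. The only multiples of $m$ in $[1,l/2]$ are $m$ itself and, when $m=l/4$, the number $l/2$. Also $l-m\le l/2$ only when $l-m=m$. So the pair in Theorem \ref{thm:nec} satisfies \eqref{eq:gamma} in every rank $r\le l/2$ other than $m$.
\end{proof}

\begin{remark}
Take $n=l\ge3$ and $i=l-1$ in case (a) of Proposition \ref{prop:ex}. The resulting pair satisfies \eqref{eq:gamma} for all supercuspidal twists of rank at most $l-2$ whose depth does not exceed that of the $\pi_j$. So the twists in Theorem \ref{thm:J} cannot in general be restricted to depth at most that of the $\pi_j$. This should be compared with the conjecture of Luo and Stevens \cite{LS} described in \cite[\S1]{AHL}.
\end{remark}

\begin{thebibliography}{ALST}
\bibitem[Ad]{Ad} M. Adrian, \emph{On the sharpness of the bound for the local converse theorem of $p$-adic $\GL_N$, general $N$}, arXiv:2303.08656.
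\bibitem[AHL]{AHL} M. Adrian, M. Horzepa and D. C. Luo, \emph{Local converse theorems for $k$-middle supercuspidal representations of $p$-adic $\GL(kn)$}, arXiv:2610.24918.
\bibitem[ALST]{ALST} M. Adrian, B. Liu, S. Stevens and G. K.-F. Tam, \emph{On the sharpness of the bound for the local converse theorem of $p$-adic $\GL_{\mathrm{prime}}$}, Proc. Amer. Math. Soc. Ser. B 5 (2018).
\bibitem[BH14]{BH14} C. J. Bushnell and G. Henniart, \emph{To an effective local Langlands correspondence}, Mem. Amer. Math. Soc. 231 (2014).
\bibitem[BH17]{BH17} C. J. Bushnell and G. Henniart, \emph{Higher ramification and the local Langlands correspondence}, Ann. of Math. 185 (2017).
\bibitem[BK]{BK} C. J. Bushnell and P. C. Kutzko, \emph{The admissible dual of $\GL(N)$ via compact open subgroups}, Ann. of Math. Studies 129, 1993.
\bibitem[Ca]{Ca} H. Carayol, \emph{Repr\'esentations cuspidales du groupe lin\'eaire}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984).
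\bibitem[Cha]{Chai} J. Chai, \emph{Bessel functions and local converse conjecture of Jacquet}, J. Eur. Math. Soc. 21 (2019).
\bibitem[Che]{Chen} J.-P. J. Chen, \emph{The $n\times(n-2)$ local converse theorem for $\GL(n)$ over a $p$-adic field}, J. Number Theory 120 (2006).
\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).
\bibitem[DH]{DH} P. Deligne and G. Henniart, \emph{Sur la variation, par torsion, des constantes locales d'\'equations fonctionnelles de fonctions $L$}, Invent. Math. 64 (1981).
\bibitem[HT]{HT} M. Harris and R. Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Studies 151, 2001.
\bibitem[He84]{He84} G. Henniart, \emph{Galois $\ve$-factors modulo roots of unity}, Invent. Math. 78 (1984).
\bibitem[He93]{He93} G. Henniart, \emph{Caract\'erisation de la correspondance de Langlands locale par les facteurs $\ve$ de paires}, Invent. Math. 113 (1993).
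\bibitem[He00]{He00} G. Henniart, \emph{Une preuve simple des conjectures de Langlands pour $\GL(n)$ sur un corps $p$-adique}, Invent. Math. 139 (2000).
\bibitem[Is]{Is} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.
\bibitem[JL]{JL} H. Jacquet and B. Liu, \emph{On the local converse theorem for $p$-adic $\GL_n$}, Amer. J. Math. 140 (2018).
\bibitem[JPSS]{JPSS} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983).
\bibitem[JNS]{JNS} D. Jiang, C. Nien and S. Stevens, \emph{Towards the Jacquet conjecture on the local converse problem for $p$-adic $\GL_n$}, J. Eur. Math. Soc. 17 (2015).
\bibitem[Ka]{Ka} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, 1990.
\bibitem[LRS]{LRS} G. Laumon, M. Rapoport and U. Stuhler, \emph{$\mathcal D$-elliptic sheaves and the Langlands correspondence}, Invent. Math. 113 (1993).
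\bibitem[LS]{LS} D. C. Luo and S. Stevens, \emph{On the local converse theorem for depth $\frac1N$ supercuspidal representations of $\GL(2N,F)$}, arXiv:2505.22357.
\bibitem[MP]{MP} A. Moy and G. Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. 116 (1994).
\bibitem[NZ]{NZ} C. Nien and L. Zhang, \emph{Converse theorem meets Gauss sums}, with an appendix by Z. Yun, arXiv:1806.04850.
\bibitem[PS]{PS} V. Pa\v sk\=unas and S. Stevens, \emph{On the realization of maximal simple types and epsilon factors of pairs}, Amer. J. Math. 130 (2008).
\bibitem[SS]{SS} D. Skodlerack and S. Stevens, \emph{Intertwining semisimple characters for $p$-adic classical groups}, Nagoya Math. J. 238 (2020).
\bibitem[YZ]{YZ} P. Yan and Q. Zhang, \emph{Product of Rankin-Selberg convolutions and a new proof of Jacquet's local converse conjecture}, arXiv:2309.10445.
\bibitem[Ya]{Ya} S. Yasuda, \emph{Local constants in torsion rings}, J. Math. Sci. Univ. Tokyo 16 (2009), 125--197.
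\end{thebibliography}
\end{document}
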